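\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\B}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}_\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}

\title{When do group-labellable biased graphs have\\ finitely many excluded minors?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A biased graph is $\Gamma$-labellable if its edges can be labelled from the group $\Gamma$ so that the balanced cycles are exactly those with product $1$. DeVos, Funk and Pivotto proved that this minor-closed class has infinitely many excluded minors whenever $\Gamma$ is infinite. We prove the converse: for every finite group, abelian or not, there are only finitely many. This analogue of Rota's conjecture was proposed by Brettell, Campbell, Funk and Mayhew, and was known for groups of order at most three.

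The main step extends the irrelevant vertex theorem of Robertson and Seymour to paths with prescribed values in an arbitrary finite group.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite, with loops and parallel edges allowed. A \emph{biased graph} $(G,\B)$ is a graph $G$ with a set $\B$ of \emph{balanced} cycles, such that whenever two cycles of a theta subgraph are balanced, so is the third. The notion is due to Zaslavsky \cite{Z89}, and the basic examples come from groups.

A \emph{$\Gamma$-labelling} $\phi$ of $G$ assigns an element of the group $\Gamma$ to each oriented edge, opposite orientations receiving inverse elements. The \emph{value} $\phi(W)$ of a walk $W$ is the product of its labels in order. The value of a cycle is defined up to conjugation and inversion, and we call the resulting equivalence class the \emph{class} of the cycle. If the cycles of value $1$ are exactly those in $\B$, then $\phi$ \emph{realises} $(G,\B)$, and $(G,\B)$ is \emph{$\Gamma$-labellable}. To \emph{switch} $\phi$ by a function $\eta:V(G)\to\Gamma$ is to replace the label of each edge $e$ from $x$ to $y$ by $\eta(x)^{-1}\phi(e)\eta(y)$. Switching preserves the class of every cycle, and can be used to give every edge of a chosen forest the label $1$.

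A \emph{minor} of $(G,\B)$ is obtained by deleting edges, deleting isolated vertices and contracting non-loop edges. A cycle of the minor is balanced when the cycle of $G$ from which it arises is balanced. The class $\GG$ of $\Gamma$-labellable biased graphs is closed under minors, and its \emph{excluded minors} are the minor-minimal biased graphs outside it.

DeVos, Funk and Pivotto \cite{DFP} characterised topologically the biased graphs that can be labelled by some group. They deduced that $\GG$ has infinitely many excluded minors whenever $\Gamma$ is infinite \cite[Theorem 1.2 and Corollary 1.3]{DFP}. Much less has been known for finite groups. Zaslavsky \cite{Z81} showed that there is one excluded minor for $\Z_2$. Recently Brettell, Campbell, Funk and Mayhew \cite{BCFM} showed that there are three for $\Z_3$, and conjectured, in analogy with Rota's conjecture for matroids, that the list is finite for every finite group. We prove this conjecture.

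\begin{theorem}\label{main}
For every finite group $\Gamma$, the class $\GG$ has only finitely many excluded minors.
\end{theorem}

Combined with the result of \cite{DFP}, this answers the question in our title.

\begin{corollary}
The class $\GG$ has finitely many excluded minors if and only if $\Gamma$ is finite.
\end{corollary}

The difficulty is to bound the tree-width of an excluded minor. For this we prove the following rerouting theorem.

\begin{theorem}\label{reroute}
For every finite group $\Lambda$ and every $k$ there exists $w$ with the following property. If $P_1,\dots,P_k$ are disjoint paths in a $\Lambda$-labelled graph $G$ of tree-width at least $w$, then there are disjoint paths $P_1',\dots,P_k'$, together missing some vertex of $G$, such that each $P_i'$ has the same ends and the same value as $P_i$.
\end{theorem}

For the trivial group this is a theorem of Robertson and Seymour \cite{RS13,RS22}, which our proof uses. For abelian groups, Huynh \cite{H09} found irrelevant vertices in the course of his algorithm for the labelled disjoint paths problem. See \cite{H26} for a new proof of his algorithmic result, and Liu and Yoo \cite{LY} for unoriented abelian labels. Our argument makes no use of commutativity.

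The authors of \cite{BCFM} also make a stronger conjecture: for finite $\Gamma$, every minor-closed subclass of $\GG$ has finitely many excluded minors. We do not prove this statement, which contains the graph minors theorem. Theorem \ref{main} does reduce it to well-quasi-ordering.

\begin{corollary}
Let $\Gamma$ be finite. Every minor-closed subclass of $\GG$ has finitely many excluded minors if and only if $\GG$ contains no infinite antichain.
\end{corollary}

Indeed, those excluded minors of a subclass that lie outside $\GG$ are excluded minors for $\GG$, and the others form an antichain in $\GG$. Conversely, the members of an antichain in $\GG$ are excluded minors for the subclass obtained by forbidding them.

We prove Theorem \ref{reroute} in Sections \ref{sec:cables} and \ref{sec:wirings}, and Theorem \ref{main} in Sections \ref{sec:count}--\ref{sec:small}. The proofs give no explicit bounds. For standard facts about tree-width, walls and Ramsey theory we refer to \cite{D}.

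\section{Cables and Rectangles}\label{sec:cables}

In this section and the next, $\Lambda$ is a fixed group of finite order $q$. A quantity is \emph{bounded} if it is at most a function of $\Lambda$ and of any parameters named in the statement being proved. \emph{Many} means more than whatever such bound the subsequent steps require.

A \emph{tight graph} is a graph $G$ with a $\Lambda$-labelling $\phi$ and a Hamiltonian path $P$, from $s$ to $t$, such that every path from $s$ to $t$ of value $\phi(P)$ is Hamiltonian. Switching preserves tightness. The case $k=1$ of Theorem \ref{reroute} says that tight graphs have bounded tree-width. Here we show that a tight graph of large tree-width would contain a large grid whose columns are subpaths of $P$.

\begin{theorem}[Robertson and Seymour \cite{RS13,RS22}]\label{RS}
For every $d$ there exists $w(d)\ge d$ such that, in a graph of tree-width at least $w(d)$, any $d$ disjoint paths can be replaced by $d$ disjoint paths with the same pairs of ends which together miss a vertex.
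\end{theorem}

We use two more facts. First, a graph of large tree-width contains a large wall \cite{RS5}, and hence a large \emph{well-linked} set: a set $X$ of vertices any two disjoint $k$-subsets of which are joined by $k$ disjoint paths, for every $k$. Second, suppose $A_1,\dots,A_{w+1}$ are disjoint connected subgraphs, so are $B_1,\dots,B_{w+1}$, and every $A_i$ meets every $B_j$. Then the tree-width is at least $w$, since the sets $A_i\cup B_j$ form a bramble of order greater than $w$.

A \emph{segment} is a subpath of $P$, or its vertex set. Disjoint segments are ordered by their positions on $P$.

\begin{lemma}\label{local}
Fix $d\ge1$. In a tight graph, let $U_1,\dots,U_m$ be disjoint sets, each a union of at most $d$ segments and each inducing a subgraph of tree-width at least $w(d)$. Then $m$ is bounded.
\end{lemma}

\begin{proof}
Switch so that every edge of $P$ has label $1$. Partition $U_i$ into exactly $d$ segments $R_{i,1}<\dots<R_{i,d}$. By Theorem \ref{RS} these can be replaced by disjoint paths in $G[U_i]$ with the same ends which miss a vertex of $U_i$. Making these replacements for any nonempty set of indices $i$ turns $P$ into a non-Hamiltonian path from $s$ to $t$.

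Suppose $m$ is large. By Ramsey's theorem there are $3q$ indices, say $1,\dots,3q$, for which the value $g_a$ of the replacement of $R_{i,a}$ depends only on $a$, and the order of $R_{i,a}$ and $R_{j,b}$ for $i<j$ depends only on $(a,b)$. Each pair $a<b$ is then of one of three kinds:
\begin{itemize}
\item \emph{separated}: $R_{i,a}<R_{j,b}$ for all $i,j$;
\item \emph{increasing}: $R_{1,a}<R_{1,b}<R_{2,a}<R_{2,b}<\cdots$;
\item \emph{decreasing}: the same, with the order of the indices $1,\dots,3q$ reversed.
\end{itemize}
Divide $1,\dots,d$ into blocks by cutting between $a$ and $a+1$ whenever this pair is separated. All segments of one block precede all segments of the next. Within a block the consecutive pairs are all increasing or all decreasing, since neighbouring pairs share a coordinate. If $(a,b)$ and $(b,c)$ are increasing, then $R_{1,c}<R_{2,b}<R_{3,a}$, so $(a,c)$ is increasing. The same holds for decreasing pairs. Hence the segments of a block $a,\dots,b$ occur in $3q$ successive groups of the form $R_{i,a},\dots,R_{i,b}$.

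Now make all $3q$ replacements. Each block contributes $(g_a\cdots g_b)^{3q}=1$, so the new path has value $1$. This contradicts tightness.
\end{proof}

An \emph{$r$-cable of length $m$} consists of disjoint segments $S_1,\dots,S_r$, called \emph{strands}, each divided into successive nonempty segments $S_{a,1},\dots,S_{a,m}$ in one of its two directions, such that each \emph{slice} $\Sigma_j=S_{1,j}\cup\dots\cup S_{r,j}$ induces a connected subgraph of $G$. We write $\Sigma[i,j]=\Sigma_i\cup\dots\cup\Sigma_j$. This set is also connected, so merging consecutive slices gives another cable.

\begin{lemma}\label{cable}
For all $r$ and $m$, every tight graph of sufficiently large tree-width has an $r$-cable of length $m$.
\end{lemma}

\begin{proof}
We show by induction on $r$, for all $m$ at once, that if $X$ is a sufficiently large well-linked set then there is such a cable in which every slice meets $X$. For $r=1$, cut $P$ into suitable segments.

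For the inductive step, take a very long $r$-cable of this kind and divide it into many cables of length $M$, where $M$ is large compared with $r$ and $m$. By Lemma \ref{local}, one of these has a vertex set $U$ such that $G[U]$ has tree-width less than $w(r)$. Let $\Sigma_1,\dots,\Sigma_M$ be its slices. Since $X$ meets each of them and has at least $M$ vertices outside $U$, there are disjoint paths $Q_1,\dots,Q_M$ such that $Q_j$ starts in $\Sigma_j$ and has exactly its last vertex outside $U$.

For each triple $i<j<k$, ask whether $Q_k$ meets $\Sigma[i,j]$, and whether $Q_i$ meets $\Sigma[j,k]$. By Ramsey's theorem, both answers are constant on the triples of a long sequence $j_1<\dots<j_L$. Suppose the first answer is yes. Then each of the first $w(r)+1$ sets $\Sigma[j_1,j_2],\Sigma[j_3,j_4],\dots$ meets each of the last $w(r)+1$ paths $Q_{j_b}$. Removing the last vertices of these paths, we find that $G[U]$ has tree-width at least $w(r)$. So the first answer is no, and by symmetry so is the second.

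Put $U'=\Sigma[j_1,j_L]$. For even $b$ with $4\le b\le L-2$, the path $Q_{j_b}$ meets $U'$ only in
\[
T_b=\Sigma[j_{b-1}+1,\,j_{b+1}-1].
\]
Its first vertex $y_b$ outside $U'$ therefore has a neighbour in $T_b$. The sets $T_b$ are disjoint and the vertices $y_b$ are distinct. Since $P$ is Hamiltonian, each $y_b$ lies in one of the at most $r+1$ components of $P-U'$. By the Erd\H{o}s--Szekeres theorem, $m$ of these vertices lie in monotone order in a single component $S_{r+1}$.

Merge the slices of $U'$ into $m$ slices, each containing one of the selected sets $T_b$. Divide $S_{r+1}$ into $m$ segments, each containing the corresponding $y_b$. This is the required $(r+1)$-cable.
\end{proof}

A \emph{rectangle of width $n$} is an $n$-cable of length at least $4n$ together with edges outside $P$, called \emph{rungs}, one joining $S_{a,j}$ to $S_{a+1,j}$ for each $a<n$ and each $j$, such that after switching all rungs and all edges of the strands have label $1$. Rectangles play a role like that of the traversing linkages of Kawarabayashi and Wollan \cite{KW}.

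\begin{lemma}\label{rectangle}
For every $n$, every tight graph of sufficiently large tree-width has a rectangle of width $n$.
\end{lemma}

\begin{proof}
Switch so that every edge of $P$ has label $1$, and take a very long $r$-cable with $r$ large. In each slice except the first and last, choose $r-1$ edges joining its $r$ segments in the pattern of a tree on the set of strands. These edges are not in $P$. Many slices give the same tree $T$, with the same labels on corresponding edges. By merging slices we may assume that all do.

Suppose a strand $S$ has more than $4q$ neighbours in $T$. Then three of them, say $S_1<S_2<S_3$, lie on the same side of $S$ in $P$ and are joined to $S$ by edges with the same label. Take the path from $S_1$ to $S_3$ that passes through $S$ using the chosen edges of the second slice. Take also the path that leaves $S$ by a chosen edge of the first slice, follows $S_2$, and returns to $S$ by a chosen edge of the third slice. Both have value $1$. Substitute each for the part of $P$ between its ends. The first substitution frees $S_2$ and the second frees the second segment of $S$, so the result is a path. It has value $1$ and misses $S_{2,4}$, a contradiction.

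Thus $T$ has maximum degree at most $4q$, and so contains a path on $n$ vertices. Keep the corresponding strands. Switching by a suitable function that is constant on each strand gives all the chosen edges between them the label $1$.
\end{proof}

\section{Rerouting in a Rectangle}\label{sec:wirings}

In this section we show that rectangles in tight graphs have bounded width. Two of the ideas are familiar from unlabelled graphs: many well-placed crossings allow arbitrary routing \cite{RS13}, and in their absence the pieces of a linkage can be grouped into parallel strips, as on a surface \cite{GHR}.

Fix a rectangle of width $n$ in a tight graph, switched so that its strands and rungs have label $1$. Draw the strands vertically, in order, with the first slice at the top. The $2n$ ends of the strands are the \emph{ports}. We place them in their natural cyclic order on the boundary of a disc, $n$ on the top \emph{side} and $n$ on the bottom. The rest of $P$ consists of two \emph{tails}, possibly of length zero, joining $s$ and $t$ to ports, and $n-1$ \emph{arcs}, each joining two ports.

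A \emph{wiring} is a set of disjoint curves in the disc, called \emph{wires}, each joining two ports. It is a \emph{solution} if, on starting from $s$ and following wires and arcs alternately, we reach $t$, and the product of the values of the tails and arcs traversed is $\phi(P)$. The \emph{vertical} wiring, which joins the two ends of each strand, is a solution.

\begin{observation}\label{unique}
The vertical wiring is the only solution.
\end{observation}

\begin{proof}
Any other wiring has fewer than $n$ wires from top to bottom. Contracting the segments $S_{a,j}$ turns the rectangle into a grid with at least $4n$ rows, in which we realise the wires by disjoint paths. A wire between top ports $i<j$ runs down to row $j-i$, across, and up again. Wires between bottom ports are treated symmetrically. The remaining wires run vertically, except that each changes column in a middle row of its own. Those moving left do so first, in order from the left, and then those moving right, in order from the right. A further middle row is crossed only vertically, and so contains an unused vertex. These paths lift to disjoint paths of value $1$ in $G$. A solution would therefore give a non-Hamiltonian path of value $\phi(P)$ from $s$ to $t$.
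\end{proof}

An \emph{interval} is a set of consecutive ports on one side. A \emph{U-turn} is an arc whose two ends form an interval.

\begin{lemma}\label{uturn}
Each side has fewer than $q$ U-turns.
\end{lemma}

\begin{proof}
Suppose the top has $q$ of them, numbered along $P$. We can bypass any set of these, by replacing the two vertical wires at each one by a wire joining their bottom ports. This omits the values of those U-turns from the product. Let $h_j$ be the product when the first $j$ are bypassed. Then $h_i=h_j$ for some $0\le i<j\le q$. Cancelling the common initial and final factors, we see that bypassing only the U-turns $i+1,\dots,j$ leaves the product unchanged. This contradicts Observation \ref{unique}.
\end{proof}

List the arcs in their order and direction along $P$, and choose a shortest subsequence with the same product as the whole list. Its partial products are distinct, so it has fewer than $q$ terms. \emph{Mark} the ends of these arcs and the two ports on the tails. Let $p\le2q$ be the number of marked ports. An interval is \emph{clean} if it contains no marked port. There are boundedly many maximal clean intervals.

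The \emph{span} of a set of ports on one side is the smallest interval containing them. Two pairs of ports on one side \emph{cross} if they alternate. By considering an arc of shortest span we obtain the following.

\begin{observation}\label{three}
A nonempty clean interval contains a U-turn, or two crossing arcs, or exactly one end of some arc.
\end{observation}

Let $A$ be a clean interval, drawn horizontally in either direction. A \emph{link} on $A$ is either an arc with both ends in $A$, or two arcs leaving $A$ together with a wire joining their other ends, where those ends lie in a common clean interval disjoint from $A$. Each link has a left and a right end in $A$, and a value read from left to right. A \emph{system} is a set of links on $A$ which use distinct ports and whose wires form a wiring.

A \emph{move} is a set of $k\le p$ links of a system whose left ends all precede all their right ends. It defines a permutation of $\{1,\dots,p\}$. This fixes $k+1,\dots,p$, and sends $i$ to $j$ if the $i$th left end from the left is linked to the $j$th right end from the right. A \emph{junction} is a set of at most $p+2$ links whose moves generate $\Sym(p)$. We use three kinds of junction.
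\begin{enumerate}
\item[(a)] $p$ nested links, with two crossing links inside the innermost. The moves give every transposition $(k\ \,k+1)$.
\item[(b)] $p$ nested links, with a link from inside the innermost to outside the outermost. The moves give every cycle $(1\ 2\ \cdots\ k)$ or its inverse.
\item[(c)] $p$ pairwise crossing links. The moves give the reversal of $1,\dots,k$ for every $k\le p$.
\end{enumerate}

\begin{lemma}\label{junction}
A system contains only boundedly many junctions with pairwise disjoint spans in $A$.
\end{lemma}

\begin{proof}
Suppose there are many. Then $n>p$, and we may choose $q^pp!$ of the junctions which are identical in the order of the ends and in the values of their links.

The wires of the system cut off no marked port and no port of $A$. So, avoiding them, we can draw $p$ parallel \emph{tracks} alongside $A$, numbered $1,\dots,p$ starting from the one nearest $A$. Join their left ends to the marked ports by disjoint curves, and join their right ends in the pairs $\{1,2\},\{3,4\},\dots$. At each junction we may perform one move, of $k$ links say. To do so, cut the first $k$ tracks, lead the incoming part of track $i$ to the $i$th left end from the left, and start the outgoing part of track $j$ at the $j$th right end from the right. The curves remain disjoint.

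A move permutes the tracks and multiplies the value carried by each by an element of $\Lambda$. It therefore acts as an element of the wreath product $\Lambda\wr\Sym(p)$. Let $\Omega$ be the subgroup generated by the moves of one junction, and let $\Lambda_0\le\Lambda$ be generated by the values of its links. Then $\Omega\le\Lambda_0\wr\Sym(p)$, and $\Omega$ projects onto $\Sym(p)$. The moves with a single link generate the copy of $\Lambda_0$ on the first track. By conjugation $\Omega$ contains the copy on every track, so $\Omega=\Lambda_0\wr\Sym(p)$.

Every element of the finite group $\Omega$ is a product of fewer than $q^pp!$ moves. Hence we can permute the tracks arbitrarily while giving each the value $1$. We can therefore join the marked ports in any prescribed pairs by routes of value $1$. Choose the pairs that concatenate the first tail, the marked arcs in order, and the last tail. This gives a solution. Every wire from top to bottom has a marked end, so there are at most $p<n$ such wires, contrary to Observation \ref{unique}.
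\end{proof}

For an unmarked port $x$, let $\mu(x)$ be the other end of its arc. Two consecutive unmarked ports $x,y$ on one side are \emph{tied} if $\mu(x)\ne y$ and $\mu(x),\mu(y)$ are also consecutive on one side. A \emph{run} is a maximal clean interval in which consecutive ports are tied. The map $\mu$ takes each run monotonically onto a run. This is a different run, because reversing an interval fixes a port or exchanges two consecutive ports. The arcs between a run and its image form a \emph{band}.

A \emph{bundle} is a sequence of arcs $a_1b_1,\dots,a_mb_m$ such that the $a_i$ occur in monotone order in a clean interval $A$, and the $b_i$ occur in monotone order in a clean interval $B$ disjoint from $A$.

\begin{lemma}\label{bundle}
The arcs of a bundle belong to boundedly many bands.
\end{lemma}

\begin{proof}
Order $A$ and $B$ so that the $a_i$ and $b_i$ increase, and shrink them to $[a_1,a_m]$ and $[b_1,b_m]$. The $i$th \emph{gap} of $A$ consists of the ports strictly between $a_i$ and $a_{i+1}$, and similarly for $B$. By enlarging the bundle we may assume that no arc joins the $i$th gap of $A$ to the $i$th gap of $B$. If both these gaps are empty, then $a_ib_i$ and $a_{i+1}b_{i+1}$ lie in the same band. So by symmetry it suffices to bound the number of nonempty gaps of $A$.

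For $i<j$, let $\langle i,j\rangle$ be the link from $a_i$ to $a_j$ that uses the wire $b_ib_j$. A \emph{cross in the range $[i,j]$} is a pair of crossing links with ends in $[a_i,a_j]$, each of whose wires has both ends in $[b_i,b_j]$ or both ends in a clean interval disjoint from $A\cup B$. We claim that
\begin{equation}\label{crosses}
\text{no system has crosses in many disjoint ranges.}
\end{equation}
Otherwise, keep many ranges that are far from each other and from $1$ and $m$. Surround the cross in each such range $[i,j]$ by the links $\langle i-l,j+l\rangle$ for $1\le l\le p$. This gives many junctions of kind (a), contrary to Lemma \ref{junction}.

Suppose $A$ has very many nonempty gaps. By Lemma \ref{uturn} we can choose many ranges $[i,j]$, each with many nonempty gaps and no U-turn in $[a_i,a_j]$, such that the ranges $[i,j+2]$ are disjoint and lie in $[1,m]$. Each of the following gives a cross in $[i,j+2]$ with all its wires in $B$.
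\begin{enumerate}
\item A gap of $[a_i,a_j]$ contains two crossing arcs. These arcs form a cross.
\item An arc $xy$, with $x<y$, joins two different gaps of $[a_i,a_j]$. If $y$ is in the $k$th gap, then $xy$ crosses $\langle k,k+1\rangle$.
\item An arc joins a gap of $[a_i,a_j]$ to a gap of $[b_i,b_j]$. These gaps have different indices; let $k$ be the larger. The arc and $a_kb_k$ can then be named $ab$ and $a'b'$ so that $a<a'$ and $b'<b$. The nested wires $bb_{j+1}$ and $b'b_{j+2}$ give crossing links $aa_{j+1}$ and $a'a_{j+2}$.
\end{enumerate}
By \eqref{crosses}, in one of the chosen ranges none of these occurs. Replace the bundle by its part in this range, and shrink $A$ and $B$ accordingly. By Observation \ref{three}, every nonempty gap of $A$ now sends an arc to a port outside $A\cup B$.

The unmarked ports outside $A\cup B$ form boundedly many clean intervals. So there are many arcs $x_1y_1,x_2y_2,\dots$, with $x_1<x_2<\cdots$ in distinct gaps of $A$, whose ends $y_l$ lie in monotone order in one such interval. The wires $y_1y_2,y_3y_4,\dots$ give links $x_1x_2,x_3x_4,\dots$. Each of these is part of a cross, as in item 2. Keeping every second one, we contradict \eqref{crosses} for the new bundle.
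\end{proof}

\begin{corollary}\label{series}
\leavevmode
\begin{enumerate}
\item Only boundedly many bands have an arc joining two given disjoint clean intervals.
\item Any sufficiently large set of arcs from distinct bands includes many arcs with disjoint spans in one clean interval.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{bundle} and the Erd\H{o}s--Szekeres theorem. For the second, the first shows that many of the arcs have both ends in one maximal clean interval. By Ramsey's theorem, many of these are nested, or pairwise crossing, or have disjoint spans. In the first two cases they form a bundle, contrary to Lemma \ref{bundle}.
\end{proof}

Call a band \emph{wide} if it has at least $2q$ arcs.

\begin{lemma}\label{wide}
The number of wide bands is bounded.
\end{lemma}

\begin{proof}
Otherwise, apply Corollary \ref{series} to one arc from each. Since runs are disjoint intervals, we obtain many wide bands with disjoint spans in one maximal clean interval. The arcs of each are either pairwise crossing or nested. A band of the first sort contains a junction of kind (c), so by Lemma \ref{junction} we may assume that all are nested.

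For each of these bands consider the interval $J$ between its two runs. If $J$ is empty, the band contains a U-turn. If $J$ contains two crossing arcs, we have a junction of kind (a). So by Lemmas \ref{uturn} and \ref{junction} and Observation \ref{three}, for many of the bands there is an arc with exactly one end in $J$. Such an arc and $p$ arcs of the band form a junction of kind (b).

The ends of these new arcs in the intervals $J$ lie in distinct runs, so the new arcs belong to many different bands. By Corollary \ref{series} we may assume that they have disjoint spans. Let $x_1<x_2<\cdots$ be their ends in the intervals $J$. The $i$th junction lies strictly between $x_{i-1}$ and $x_{i+1}$, so keeping every second junction contradicts Lemma \ref{junction}.
\end{proof}

\begin{lemma}\label{bands}
The number of bands is bounded.
\end{lemma}

\begin{proof}
The \emph{deficiency} of an interval is the number of its ports that are not joined by an arc to another of its ports. By the first part of Corollary \ref{series}, there is $d\ge1$, depending only on $\Lambda$, such that every clean interval meeting no wide band has deficiency at most $d$. Call an interval \emph{shallow} if all its subintervals have deficiency at most $d$. By Lemma \ref{wide}, each side of any rectangle is a union of boundedly many intervals, each of which is a single marked port, a run, or shallow. It therefore suffices to bound the size of a shallow interval.

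Suppose there is a very long one, say on the top. The strands ending in it form a rectangle. Any old arc with both ends in the interval is an arc of this new rectangle, so the whole of its top side is shallow. Work in the new rectangle, with its own marks and runs. Its bottom side contains a long interval $B$ which is shallow or is a run. If $B$ is a run, then $\mu(B)$ has deficiency $|B|>d$, so it also lies on the bottom.

Choose many disjoint subintervals $B_i$ of $B$, each of size $w(d)+1$. Put $B_i^*=B_i$ if $B$ is shallow, and $B_i^*=B_i\cup\mu(B_i)$ otherwise. Let $U_i$ be the vertex set of the strands ending in $B_i^*$ and of all arcs joining two of these strands. The sets $U_i$ are disjoint. In either case, all but at most $2d$ ports of these strands are ends of such arcs. Hence $U_i$ is a union of at most $d$ segments. The strands ending in $B_i$ and their rungs show that $G[U_i]$ has tree-width at least $w(d)$. This contradicts Lemma \ref{local}.
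\end{proof}

\begin{proof}[Proof of Theorem \ref{reroute}]
Suppose first that the theorem fails for $k=1$. By Lemma \ref{rectangle} there is a sequence of rectangles of increasing width, each in a tight graph and each switched as above. Regard each marked arc as an additional band. By Lemma \ref{bands}, after passing to a subsequence the rectangles agree in the following data:
\begin{itemize}
\item the cyclic arrangement of the runs and of the ports of the first and last tails;
\item the pairing of the runs into bands, and whether each band preserves or reverses the direction around the disc;
\item the values of the two tails and of $P$.
\end{itemize}
Reading the values of its arcs along one of its runs, each band gives a word over $\Lambda$. By Higman's lemma \cite{Hig} there are two rectangles, of widths $n<n'$, such that each word of the first is a subsequence of the corresponding word of the second. This gives an injection from the ports of the first to those of the second which preserves cyclic order, tails, arcs and values. The image of the vertical wiring is a solution of the second rectangle with only $n$ wires, contrary to Observation \ref{unique}.

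For general $k$, let $P_i$ run from $s_i$ to $t_i$ and have value $g_i$. For $i<k$ add an edge from $t_i$ to $s_{i+1}$ with label $z_i$, working in the free product of $\Lambda$ with the free group on $z_1,\dots,z_{k-1}$. The value of any path is a word using each $z_i$ at most once, and so lies in a finite set depending only on $\Lambda$ and $k$. The free product is residually finite, so this set maps injectively into some finite quotient. Applying the case $k=1$ to that quotient gives a non-Hamiltonian path from $s_1$ to $t_k$ of value $g_1z_1g_2\cdots z_{k-1}g_k$. By the normal form in a free product, it traverses all the new edges forwards and in order, and its remaining pieces have values $g_1,\dots,g_k$.
\end{proof}

For our application we need some control over which vertex is missed.

\begin{corollary}\label{rooted}
For every finite group $\Lambda$ there exists $m$ with the following property. Let $G$ be $\Lambda$-labelled, and let $X\subseteq V(G)$ meet every branch set of an $m\times m$ grid minor of $G$. Then for every cycle of $G$ there is a cycle of the same class that misses a vertex of $X$.
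\end{corollary}

\begin{proof}
Take $m$ large, and a counterexample with fewest vertices. Thus some class occurs in $G$, and every cycle of this class contains $X$. Suppose such a cycle $C$ misses a vertex $v$, so that $v\notin X$. If $v$ is in no branch set, delete it. Otherwise $v$ has a neighbour in its branch set; switch an edge between them to have label $1$, and contract it. The cycle $C$ and the grid minor survive, and every cycle of the new graph arises from a cycle of $G$ of the same class. We obtain a smaller counterexample.

So every cycle of this class is Hamiltonian. If $e$ is an edge of one such cycle $C$, then $G\setminus e$ with the path $C\setminus e$ is tight. Its tree-width is at least $m-1$, contrary to Theorem \ref{reroute}.
\end{proof}

\section{Counting Labellings}\label{sec:count}

From now on $\Gamma$ is a fixed finite group, and bounds depend only on $\Gamma$. In this section we adapt the following theorem to graphs with $2$-separations.

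\begin{theorem}[Neudauer and Slilaty \cite{NS}]\label{NS}
For every finite group $\Gamma$ there exists $n(\Gamma)$ such that every loopless biased graph whose underlying simple graph is $3$-connected has at most $n(\Gamma)$ realisations over $\Gamma$, up to switching.
\end{theorem}

Whether one also identifies realisations that differ by an automorphism of $\Gamma$ affects only the constant. For an edge $e$, let $\chi_e$ be the $\Z_2$-labelling that is nontrivial only on $e$.

Let $J$ be a simple $3$-connected graph. An \emph{expansion} of $J$ is obtained by replacing each edge $uv$ by a \emph{piece} with \emph{poles} $u$ and $v$. A piece is a graph that becomes a block with at least two edges when a new edge $uv$ is added. Its other vertices are \emph{internal}, and belong to no other piece.

\begin{lemma}\label{count}
There exists $c=c(\Gamma)$ with the following property. Let $H$ be an expansion of a simple $3$-connected graph $J$, and let $(H,\mathcal C)$ be $\Gamma$-labellable. Then there are at most $c$ \emph{exceptional} pieces, and a list of at most $c$ labellings of the edges outside them, such that every realisation of $(H,\mathcal C)$ can be switched to extend a member of the list.
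\end{lemma}

\begin{proof}
A \emph{route} is a path in a piece between its poles, in a direction fixed for that piece. It is \emph{active} if some path outside the piece completes it to a balanced cycle. Call a piece exceptional if it has an inactive route. Choose a route in every piece, inactive if possible.

Under a fixed realisation, the values of the chosen routes give a labelling $\rho$ of $J$. If $e\in E(J)$ corresponds to an exceptional piece, then no cycle through $e$ has $\rho$-value $1$. Thus the $(\Gamma\times\Z_2)$-labelling $(\rho,\chi_e)$ has the same balanced cycles as $\rho$. For distinct edges $e,e'$ there is a cycle of $J$ containing $e$ but not $e'$, so no two of these labellings are related by switching. Hence there are at most $n(\Gamma\times\Z_2)$ exceptional pieces.

Let $R$ be an active route, completed to a balanced cycle by $R^*$. Under any realisation, another route $R'$ of the same piece has the same value as $R$ if and only if $R'\cup R^*\in\mathcal C$. So in a non-exceptional piece, the partition of the routes by value is the same for all realisations. Form $J'$ from $J$ by taking one parallel edge for each part of this partition in each non-exceptional piece, and one edge for the chosen route in each exceptional piece. Every realisation of $(H,\mathcal C)$ induces a labelling of $J'$. All these labellings have the same balanced cycles, since cycles of length two are unbalanced and longer cycles correspond to cycles of $H$. By Theorem \ref{NS} there are at most $n(\Gamma)$ of them, up to switching.

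It remains to show that if $\phi$ and $\psi$ agree on every route of a piece, then on that piece they differ by switching at internal vertices. Order the vertices of the piece from one pole $u$ to the other pole $v$ so that every internal vertex has an earlier and a later neighbour; such an order exists by \cite{LEC}. For a vertex $x$, let $Q$ be an increasing path from $u$ to $x$, and $R$ an increasing path from $x$ to $v$. Together they form a route, so
\[
\eta(x):=\psi(Q)^{-1}\phi(Q)=\psi(R)\phi(R)^{-1}
\]
does not depend on $Q$. We have $\eta(u)=\eta(v)=1$. Extending $Q$ by an edge $e$ to a later vertex $y$ gives $\phi(e)=\eta(x)^{-1}\psi(e)\eta(y)$, as required.
\end{proof}

\section{Excluded Minors - Large Tree-width}\label{sec:large}

For the rest of the paper, let $(G,\B)$ be an excluded minor for $\GG$ with at least three edges, and let $E=E(G)$. Since blocks can be labelled independently, $G$ is a single block, and in particular is loopless. It has minimum degree at least three. Indeed, if $e$ is incident with a vertex of degree two, then a realisation of $(G,\B)/e$ extends to $(G,\B)$ on giving $e$ the label $1$.

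Although no $\Gamma$-labelling realises $\B$, we can read $\B$ from a labelling over the finite group $\Theta=(\Gamma\times\Z_2)^3$.

\begin{lemma}\label{reference}
There is a $\Theta$-labelling $\theta$ of $G$ such that a cycle is in $\B$ if and only if at least one of the three coordinates of its value is the identity of $\Gamma\times\Z_2$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be edges with a common end. Let $\phi_i$ realise $(G,\B)\setminus e_i$, extended arbitrarily to $e_i$, and take $(\phi_i,\chi_{e_i})$ as the $i$th coordinate. This coordinate is the identity precisely on the balanced cycles avoiding $e_i$. Every cycle avoids some $e_i$.
\end{proof}

Fix such a $\theta$. Given a $\Gamma$-labelling $\phi$ of $G$, call a cycle \emph{wrong} for $\phi$ if it is balanced with value different from $1$, or unbalanced with value $1$. Every $\phi$ has a wrong cycle. By Lemma \ref{reference}, whether a cycle is wrong depends only on its class under the labelling $(\theta,\phi)$.

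For $A\subseteq E$, let $\partial A$ be the set of vertices incident with edges of both $A$ and $E\setminus A$, and number these vertices. A \emph{fragment} in $A$ is a subset of $A$, possibly empty, forming disjoint paths with ends in $\partial A$. Let $\phi$ be a $\Gamma$-labelling of $A$. Cut a fragment at every vertex of $\partial A$. Its \emph{record} lists, for each resulting path, the numbers of its ends and its value under $(\theta,\phi)$. The \emph{profile} of $\phi$ on $A$ is the set of records of all fragments. The number of possible profiles is bounded in terms of $\Gamma$ and $|\partial A|$. The next statement is immediate from these definitions.

\begin{observation}\label{swap}
If a cycle $C$ has an edge outside $A$, then $C\cap A$ is a fragment. Replacing it by a fragment with the same record, possibly under a different labelling of $A$ or in a different graph attached at $\partial A$, gives a cycle of the same class in $\Theta\times\Gamma$.
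\end{observation}

\begin{lemma}\label{treewidth}
The tree-width of $G$ is bounded.
\end{lemma}

\begin{proof}
Let $c$ be given by Lemma \ref{count}, let $m$ be given by Corollary \ref{rooted} for the group $\Theta\times\Gamma$, and let $M$ be much larger. Suppose $G$ contains a very large wall $W$.

\medskip\noindent\emph{Choosing edges to delete}

\smallskip
Let $W'$ be a wall formed by widely spaced rows and columns of $W$. We choose the spacing so that each brick of $W'$ encloses a subdivided ladder of $W$ which has $|\Gamma|+1$ rungs and is disjoint from $W'$. Choose an $M\times M$ array of bricks of $W'$, far from each other and from the boundary. Let $Y$ be the set of vertices on these bricks that have degree three in $W'$. Any two vertices of $Y$ are joined by three internally disjoint paths in $W'$.

The ladder in a chosen brick is a proper subgraph of $G$, so it has a realisation. After switching its two rails to have label $1$, two rungs have the same value. So the ladder contains a balanced cycle. This cycle has an edge $f$ such that $G\setminus f$ is $2$-connected. If one of its edges has a parallel edge in $G$, that edge will do. Otherwise all its vertices have at least three neighbours, and we apply Mader's theorem \cite{M}: in a simple $2$-connected graph, a cycle all of whose edges are needed for $2$-connectivity has a vertex of degree two.

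Call the cycle $C_f$. Let $F$ be the resulting array of $M^2$ edges, and let $H=G\setminus F$. The cycles $C_f$ are disjoint, and $H$ is connected since it contains each $C_f\setminus f$.

Each $f\in F$ lies on a row or column of $W$. Follow this in both directions to the enclosing brick of $W'$, and then follow the brick to $Y$. This shows that
\begin{equation}\label{ends}
\text{the $2|F|$ ends of the edges of $F$ are joined to $Y$ by disjoint paths in $H$.}
\end{equation}
Suppose $H$ has a cut vertex. Then $Y$ lies on one side of the corresponding separation, and by \eqref{ends} at most one edge of $F$ has an end on the other side. So $G\setminus f$ has a cut vertex for some $f\in F$, a contradiction. Thus $H$ is $2$-connected.

In Tutte's decomposition of $H$ along its $2$-separations \cite{T}, the set $Y$ lies in a single $3$-connected part. So $H$ is an expansion of a simple $3$-connected graph whose vertex set includes $Y$. By \eqref{ends}, each piece contains at most two ends of edges of $F$.

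\medskip\noindent\emph{Comparing realisations}

\smallskip
Apply Lemma \ref{count} to $(G,\B)\setminus F$. Let $A$ consist of the edges of the exceptional pieces, together with every $f\in F$ for which $C_f$ uses such an edge. If $C_f$ uses an edge of a piece, then either $C_f$ contains a pole or the piece contains both ends of $f$. So $|A\cap F|\le3c$. No edge of $F\setminus A$ is incident with an internal vertex of an exceptional piece. Hence $\partial A$ contains only poles of exceptional pieces and ends of edges of $A\cap F$, and $|\partial A|\le8c$.

For each $f\in F\setminus A$, let $\phi_f$ realise $(G,\B)\setminus f$, and extend it to $f$ so that $C_f$ has value $1$. Every wrong cycle for $\phi_f$ contains $f$. After switching, the restriction of $\phi_f$ to $E(H)\setminus A$ is one of at most $c$ labellings. This restriction determines the label of every $f'\in F\setminus A$, because $C_{f'}$ avoids $A$ and has $\phi_f$-value $1$.

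Colour $f$ by the restriction of $\phi_f$ to $E\setminus A$ together with the profile of $\phi_f$ on $A$. The number of colours is bounded independently of $M$. Discard the rows of the array that meet $A$. By the bipartite Ramsey theorem, there remains an $m\times m$ subarray $F_0$ of a single colour.

Let $X$ consist of one end of each edge of $F_0$. The wall $W$ has an $m\times m$ grid minor in which every branch set meets $X$. Fix $f_0\in F_0$, and apply Corollary \ref{rooted} to $(\theta,\phi_{f_0})$ and a wrong cycle for $\phi_{f_0}$. We obtain a wrong cycle $C$ for $\phi_{f_0}$ that avoids some $f\in F_0$. It contains $f_0$, which is outside $A$. Since $f$ and $f_0$ have the same colour, Observation \ref{swap} lets us change $C$ within $A$ to obtain a wrong cycle for $\phi_f$. This cycle avoids $f$, a contradiction.
\end{proof}

\section{Excluded Minors - Bounded Tree-width}\label{sec:small}

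It remains to bound the size of an excluded minor of bounded tree-width. We do this by comparing nested separations, in the spirit of Geelen and Whittle's work on representable matroids \cite{GW}.

A \emph{branch-decomposition} of $G$ is a cubic tree whose leaves are the edges of $G$. Each edge of the tree \emph{displays} the two sets of leaves that it separates. The \emph{branch-width} is the least $b$ for which some branch-decomposition has $|\partial A|\le b$ for all displayed sets $A$. It exceeds the tree-width by at most one.

\begin{theorem}[Geelen, Gerards and Whittle {\cite[Theorem 2.1]{GGW}}]\label{linked}
A graph of branch-width $b$ has a branch-decomposition in which $|\partial A|\le b$ for every displayed set $A$, and with the following property. If $A\subseteq A'$ are displayed, then the minimum of $|\partial Z|$ over all $Z$ with $A\subseteq Z\subseteq A'$ is attained by a displayed set.
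\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Excluded minors have no isolated vertices, so it suffices to bound $|E|$. By Lemma \ref{treewidth} the branch-width of $G$ is bounded. If $|E|$ is large, then the tree of Theorem \ref{linked} has a long path, which displays a long chain of sets.

A sufficiently long sequence of bounded nonnegative integers contains many equal terms with no smaller term between them. (Either its least value occurs many times, or we pass to a long stretch avoiding that value and repeat.) So there are many sets $A_1\subsetneq\dots\subsetneq A_r$ and a bounded $k$ such that $|\partial A_i|=k$ for all $i$, and $|\partial Z|\ge k$ whenever $A_1\subseteq Z\subseteq A_r$.

By Menger's theorem there are $k$ disjoint paths from $\partial A_1$ to $\partial A_r$, possibly of length zero, with edges in $A_r\setminus A_1$. Each meets every $\partial A_i$, and hence does so exactly once. Number each $\partial A_i$ according to these paths. Switch $\theta$ so that their edges have label $1$; the conclusion of Lemma \ref{reference} still holds.

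Define the \emph{type} of $A_i$ to be the set of profiles of those $\Gamma$-labellings of $A_i$ that have no wrong cycle within $A_i$. There are boundedly many types, so $A_i$ and $A_j$ have the same type for some $i<j$. Contract the edges of $A_j\setminus A_i$ that lie on the $k$ paths, delete its other edges, and delete isolated vertices. The result is a proper minor $(G',\B')$, consisting of $A_i$ and $E\setminus A_j$ glued along their numbered boundaries. Since the contracted edges have label $1$, the rule of Lemma \ref{reference} also describes $\B'$.

Let $\phi$ realise $(G',\B')$. As the types agree, there is a labelling $\psi$ of $A_j$, with no wrong cycle within $A_j$, whose profile equals that of $\phi$ on $A_i$. Extend $\psi$ to $G$ by using $\phi$ on $E\setminus A_j$. Any wrong cycle for $\psi$ has an edge outside $A_j$, so Observation \ref{swap} converts it into a wrong cycle for $\phi$ in $G'$. There is no such cycle. Therefore $\psi$ realises $(G,\B)$, and this contradiction completes the proof.
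\end{proof}

\end{document}
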